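\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\a}{{\boldsymbol a}}
\newcommand{\A}{\mathbf A}
\newcommand{\Aext}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\Cyl}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathfrak D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\F}{{}_2F_1}

\title{Best constants in Hardy--Sobolev trace inequalities\\
for homogeneous magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

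\begin{abstract}
Castro and Zuniga recently found the best constant in a family of weighted
Hardy--trace inequalities on $\R^{N+1}_+$ with a magnetic potential homogeneous
of degree $-1$. We show that the deficit in their inequality controls any number
of iterated-logarithmic Hardy terms followed by a Sobolev term, up to and
including the critical exponent. When the logarithms are shifted by a
sufficiently large constant, we compute the best coefficient of every one of
these terms. The terms measure the trace itself if it is supported in a ball,
and its distance to the formal extremals in general.

The same sharp inequalities follow for $(-\Delta_\A)^\sigma$, $0<\sigma<1$.
Already for $\A=0$, this gives a nonlocal counterpart of the theorem of
Adimurthi, Filippas and Tertikas. We also prove Cwikel--Lieb--Rozenblum and
Lieb--Thirring bounds with the sharp magnetic Hardy term subtracted. The former
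is exact at weak coupling. For the planar Aharonov--Bohm potential, the best
Sobolev coefficient is discontinuous at half-integer flux.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hardy's inequality in dimension $N\ge3$ has a best constant but no extremal
function, and on the unit ball $B$ its deficit controls further terms. Filippas
and Tertikas \cite{FT} showed that one can add iterated-logarithmic Hardy terms
and a critical Sobolev term. Adimurthi, Filippas and Tertikas \cite{AFT} then
found the best Sobolev coefficient. In the simplest case their result is
\begin{equation}\label{eq:AFT}
\int_B|\nabla f|^2-\frac{(N-2)^2}{4}\int_B\frac{|f|^2}{|x|^2}
\ge\frac{S_N}{(N-2)^{\frac{2(N-1)}N}}
\Biggl(\int_B\frac{|f|^{\frac{2N}{N-2}}}
{\bigl(\ell+\log\frac1{|x|}\bigr)^{\frac{2(N-1)}{N-2}}}\Biggr)^{\frac{N-2}N}
\end{equation}
for $f\in C_c^\infty(B)$ and $\ell\ge1/(N-2)$, where $S_N$ is the Sobolev
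constant.

For $(-\Delta)^\sigma$ with $0<\sigma<1$, the best Hardy constant is due to
Herbst \cite{He}. Using weighted trace inequalities on a half-space, Tzirakis
\cite[Theorems 3 and 5]{Tz16} proved that on $C_c^\infty(B)$ the corresponding
deficit dominates a positive multiple of each of
\begin{equation}\label{eq:Tz}
\int_B\frac{|f|^2\dd x}{|x|^{2\sigma}\bigl(1+\log\frac1{|x|}\bigr)^2},
\qquad
\Biggl(\int_B\frac{|f|^{\frac{2N}{N-2\sigma}}\dd x}
{\bigl(1+\log\frac1{|x|}\bigr)^{\frac{2(N-\sigma)}{N-2\sigma}}}
\Biggr)^{\frac{N-2\sigma}N}.
\end{equation}
We know of no counterpart of \eqref{eq:AFT} with a best constant for either term.
We prove one here, in the magnetic setting of Castro and Zuniga \cite{CZ}.

That setting is as follows. Let $N\ge2$, $\alpha\in(-1,1)$ and
$\sigma:=(1-\alpha)/2$. Fix a closed null set $\Sigma\subset\Sph$ and a real
tangential field $\a$ that is smooth on $\Omega:=\Sph\setminus\Sigma$. Let
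$-\Delta_\a$ be the operator given by the closure of
\[
q_\a[\psi]:=\int_{\Sph}|\nabla_\a\psi|^2\dd\omega,\qquad
\nabla_\a:=\nabla_{\Sph}-\ii\a,\qquad\psi\in C_c^\infty(\Omega).
\]
By \cite[Lemma 2.1]{CZ}, it has an orthonormal basis of eigenfunctions $\psi_j$
with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. We write $E$ for the
eigenspace of $\lambda_1$, and $m:=\dim E$. Put
\begin{gather*}
\A(x):=|x|^{-1}\a(x/|x|),\qquad\nabla_\Aext:=\nabla_{x,y}-\ii(\A,0),\qquad
\Gamma_\Sigma:=\{0\}\cup\{\rho\omega:\rho>0,\ \omega\in\Sigma\},\\
\mathcal C:=C_c^\infty\bigl((\R^N\setminus\Gamma_\Sigma)\times[0,\infty)\bigr).
\end{gather*}
For $u\in\mathcal C$ and real parameters $\beta_1,\beta_2$, define
\begin{align*}
Q[u]&:=\int_{\R^{N+1}_+}y^\alpha\Bigl(|\nabla_\Aext u|^2
-\frac{\beta_1^2}{4}\frac{|u|^2}{|x|^2+y^2}
-\beta_2\lambda_1\frac{|u|^2}{|x|^2}\Bigr)\dd x\dd y,\\
\D[u]&:=Q[u]-\K\int_{\R^N}\frac{|u(x,0)|^2}{|x|^{2\sigma}}\dd x,
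\end{align*}
where $\mu:=\sqrt{(N-2)^2+4(1-\beta_2)\lambda_1}$ and
\begin{equation}\label{eq:K}
\K:=\frac{2\Gamma(1-\sigma)}{\Gamma(\sigma)}\,
\frac{\Gamma\bigl(\frac{3-\alpha+\mu-\beta_1}4\bigr)
\Gamma\bigl(\frac{3-\alpha+\mu+\beta_1}4\bigr)}
{\Gamma\bigl(\frac{1+\alpha+\mu-\beta_1}4\bigr)
\Gamma\bigl(\frac{1+\alpha+\mu+\beta_1}4\bigr)}.
\end{equation}
The main theorem of \cite{CZ} asserts that $\D\ge0$ on $\mathcal C$ and that
$\K$ is optimal, provided that $\beta_2\ge0$, $\mu>0$ and
$0\le\beta_1<1+\alpha+\mu$. The formal extremals have infinite energy, and their
traces are
\[
w_\psi(x):=|x|^{-(N-2\sigma)/2}\psi(x/|x|),\qquad\psi\in E.
\]

We ask which norms of the trace are controlled by $\D[u]$, and with which best
constants. Our standing assumption is
\begin{equation}\tag{P}\label{hyp}
(N-2)^2+4(1-\beta_2)\lambda_1\ge0,\qquad0\le\beta_1<3-\alpha+\mu.
\end{equation}
The answer involves three numbers. The first is
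\begin{equation}\label{eq:Lambda}
\Lambda:=-\frac{\partial\K}{\partial(\beta_1^2)}
=\K\sum_{n=0}^\infty\Bigl(\frac1{(1+\alpha+\mu+4n)^2-\beta_1^2}
-\frac1{(3-\alpha+\mu+4n)^2-\beta_1^2}\Bigr).
\end{equation}
The series comes from \eqref{eq:product}, and the last expression is read by
continuity when $\K=0$. We show in Lemma~\ref{lem:symbol} that $\Lambda>0$. The
other two numbers are
\begin{equation}\label{eq:bTheta}
b_p:=p\Bigl(\frac{\Gamma(p')^2}{(p-1)\Gamma(2p')}\Bigr)^{1/p'},\qquad
\Theta_p:=\min_{\psi\in E\setminus\{0\}}
\frac{\|\psi\|_{L^2(\Sph)}^2}{\|\psi\|_{L^{2p}(\Sph)}^2},
\end{equation}
where $p\ge1$, $p'=p/(p-1)$ and $b_1:=1/4$. For $s\ge1$ let
\[
L_1(s):=s,\qquad L_{i+1}:=1+\log L_i,\qquad
Y_0:=1,\qquad Y_i:=(L_1\cdots L_i)^{-1}.
\]
Given $R>0$ and $\ell\ge2$, evaluate these weights at $s=\ell+|\log(|x|/R)|$ and
set
\begin{equation}\label{eq:remainder}
\begin{gathered}
\mathcal R_{k,p}[f]:=\Lambda\sum_{i=1}^k\int_{\R^N}
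\frac{Y_i^2|f|^2}{|x|^{2\sigma}}\dd x
+\mathcal S_p\Bigl(\int_{\R^N}
\frac{Y_{k+1}^{p+1}|f|^{2p}}{|x|^{N-p(N-2\sigma)}}\dd x\Bigr)^{1/p},\\
\mathcal S_p:=4\Lambda\,b_p\,\Theta_p.
\end{gathered}
\end{equation}
The critical Sobolev exponent corresponds to $p=p_*:=N/(N-2\sigma)$.

\begin{theorem}[Sharp magnetic Hardy--Sobolev trace inequality]\label{thm:main}
Assume \eqref{hyp} and let $1\le p\le p_*$. There is $\ell_*$, depending only on
$N,\alpha,\beta_1,\beta_2,\Sigma,\a$ and $p$, such that the following holds for
all $\ell\ge\ell_*$, all $R>0$ and all integers $k\ge0$.
\begin{enumerate}[label=(\roman*)]
\item Every $u\in\mathcal C$ satisfies
\[
\D[u]\ge\inf_{\psi\in E}\mathcal R_{k,p}[u(\cdot,0)-w_\psi].
\]
\item If $u\in\mathcal C$ and $u(\cdot,0)$ vanishes on $\{|x|>R\}$ or on
$\{|x|<R\}$, then
\[
\D[u]\ge\mathcal R_{k,p}[u(\cdot,0)].
\]
\item All constants are sharp. Each of (i) and (ii) becomes false if $\K$, or
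$\mathcal S_p$, or any one of the $k$ coefficients $\Lambda$ is increased. Each
also becomes false if $Y_{k+1}^{p+1}$ is multiplied by a nonnegative function of
$s$ that tends to infinity with $s$.
\end{enumerate}
\end{theorem}

Discarding the remainder gives back \cite[Theorem 1.1]{CZ}. Since $\ell_*$ does
not depend on $k$, and neither does the function $\psi$ chosen in the proof, one
may also drop the Sobolev term and let $k\to\infty$.

The proof splits the trace, in the variable $t=\log|x|$, into a slowly varying
part with values in $E$ and a part on which the deficit is coercive. The first
part obeys Bliss's one-dimensional inequality, whose constant is $b_p$.
Recombining the parts by the triangle inequality would lose the best constant. We
instead absorb their interaction in the gain obtained by replacing $\ell$ with
$\ell-1$ in the one-dimensional inequality.

\begin{remark}\label{rem:range}
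We do not determine the least admissible $\ell_*$. A threshold depending on the
field is unavoidable for $p>1$; see Section~\ref{sec:2D}. The range \eqref{hyp}
is the largest one, with $\beta_1\ge0$, in which $Q$ is bounded below by a real
multiple of the trace integral; see Remark~\ref{rem:maximal}. In this range,
$\K<0$ when $\beta_1>1+\alpha+\mu$. According to \cite[Remark 1.2]{CZ}, a
companion paper, which we have not seen, treats the endpoints $\mu=0$ and
$\beta_1=1+\alpha+\mu$ and the admissible interior coefficients. We claim no
priority for the value of $\K$ in those cases.
\end{remark}

Now take $\beta_1=\beta_2=0$. Let $-\Delta_\A$ be the Friedrichs extension of
$-(\nabla-\ii\A)^2$ from $C_c^\infty(\R^N\setminus\Gamma_\Sigma)$, and put
\[
\kappa_\sigma:=\frac{2^{1-2\sigma}\Gamma(1-\sigma)}{\Gamma(\sigma)},\qquad
\mathcal H:=\frac{\K}{\kappa_\sigma},\qquad
\mathfrak h[f]:=\|(-\Delta_\A)^{\sigma/2}f\|_{L^2}^2
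-\mathcal H\int_{\R^N}\frac{|f|^2}{|x|^{2\sigma}}\dd x.
\]
The number $\mathcal H$ is the sharp fractional Hardy constant of
\cite[Theorem 1.4]{CZ}. It exceeds Herbst's constant when $\lambda_1>0$.

\begin{theorem}[Sharp fractional magnetic Hardy--Sobolev inequality]
\label{thm:frac}
Let $\beta_1=\beta_2=0$. All three assertions of Theorem~\ref{thm:main} hold with
$f\in C_c^\infty(\R^N\setminus\Gamma_\Sigma)$ in place of $u(\cdot,0)$ and
$\kappa_\sigma\mathfrak h[f]$ in place of $\D[u]$.
\end{theorem}

For example, in $\R^3$ with $\A=0$, $f\in C_c^\infty(B\setminus\{0\})$ and $\ell$
large, Kato's inequality improves to
\begin{equation}\label{eq:Kato}
\langle f,\sqrt{-\Delta}\,f\rangle\ge
\int_B\Bigl(\frac2\pi+\frac\pi{24}\sum_{i=1}^kY_i^2\Bigr)\frac{|f|^2}{|x|}\dd x
+\frac\pi4\Bigl(\frac{4\pi}{15}\Bigr)^{1/3}
\Bigl(\int_BY_{k+1}^{5/2}|f|^3\dd x\Bigr)^{2/3},
\end{equation}
and every constant is optimal.

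The same splitting counts bound states. For
$0\le V\in L^1_{\rm loc}(\R^N\setminus\Gamma_\Sigma)$, let
$e_1(V)\le e_2(V)\le\cdots$ be the min--max values of
$\mathfrak h[f]-\int V|f|^2$ on $C_c^\infty(\R^N\setminus\Gamma_\Sigma)$,
relative to the norm of $L^2(\R^N)$.

\begin{theorem}[Eigenvalue bounds at the magnetic Hardy constant]\label{thm:CLR}
Let $\beta_1=\beta_2=0$ and $q:=N/(2\sigma)$. The following bounds hold with
constants independent of $V$.
\begin{enumerate}[label=(\roman*)]
\item One has
\[
\#\{j:e_j(V)<0\}\le m+C\int_{\R^N}V^q\bigl(1+|\log|x||\bigr)^{2q-1}\dd x.
\]
The left side is at least $m$ whenever $V$ has a positive lower bound on an
annulus centered at the origin.
\item For every $\gamma>0$,
\[
\sum_{e_j(V)<0}|e_j(V)|^\gamma\le C_\gamma\int_{\R^N}V^{\gamma+q}\dd x.
\]
\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{Related work.}
The closest results are \cite{CZ}, \cite{Tz16} and \cite{AFT}. The ground state
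identity of \cite[Theorem 1.3]{CZ} expresses $\D$ through interior integrals and
gives nonattainment, but no bound for a norm of the trace is derived from it.
Remainders involving higher angular eigenvalues are announced there for the
companion paper. Without a field, the constant \eqref{eq:K} is due to Tzirakis
\cite{Tz15}. His sharp logarithmic series \cite{Tz15,Tz22} consist of
\emph{interior} integrals with coefficient $1/4$, for functions supported in a
bounded part of the half-space. Our terms lie on the boundary, and
Theorem~\ref{thm:main}(ii) restricts only the support of the trace. Barbatis and
Tertikas \cite{BT} extended \eqref{eq:AFT} to other exponents and to hyperbolic
space, for local energies. Kijaczko and Sahu \cite{KS} found sharp logarithmic
fractional Hardy inequalities in a different regime, where smoothness times
integrability equals the dimension.

Logarithmically weighted distances to formal extremals were used in the local
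case by Sano \cite{Sa}. Banerjee, Ganguly and Sahu \cite{BGS} bound the
normalized nonmagnetic fractional deficit below by an unspecified multiple of the
fourth power of a Marcinkiewicz distance. The nonmagnetic value of
$(4\Lambda/\kappa_\sigma)^{1/2}$ appears in their paper as a normalizing factor
for a transform between the fractional and local deficits. Diagonalization in the
logarithmic variable goes back to \cite{He,Ya}; see \cite{DG} for its derivation
from a hypergeometric equation.

Hardy--Lieb--Thirring inequalities are due to Ekholm and Frank \cite{EF}, and in
the fractional case to Frank, Lieb and Seiringer \cite{FLS}; see also
\cite{Fr09}. Duong, Frank, Le, Nam and Nguyen \cite{DFLNN} proved the analogue of
Theorem~\ref{thm:CLR}(i) for $-\Delta$, with right side $1+C\int\cdots$. For
$(-\Delta)^\sigma$ they obtained $C(1+\int\cdots)$. The magnetic versions in
\cite{FLS,DFLNN} subtract only Herbst's constant. Theorem~\ref{thm:CLR} subtracts
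the larger constant $\mathcal H$, at the price of constants depending on the
field, and it gives the optimal additive term $1$ in the nonmagnetic fractional
bound. Our treatment of the slow part in Theorem~\ref{thm:CLR}(i) follows the
treatment of radial functions in \cite{DFLNN}, and Lemma~\ref{lem:Rumin} is an
instance of Rumin's method \cite{Ru,Fr14}.

Section~\ref{sec:prelim} contains auxiliary inequalities on the cylinder and on a
half-line. Section~\ref{sec:reduction} bounds the deficit below by a Fourier
multiplier, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:nonmag} evaluates the constants for $\A=0$.
Theorems~\ref{thm:frac} and~\ref{thm:CLR} are proved in Section~\ref{sec:frac},
and Section~\ref{sec:examples} computes $\Theta_p$ for two fields. Two appendices
record standard facts.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants. They may depend on the data listed
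in Theorem~\ref{thm:main}, but not on $k$, $\ell$ or $R$ unless we say so. We
write $\|\cdot\|$ for the norm of $L^2(\Sph)$, and $q:=N/(2\sigma)>1$ for the
exponent conjugate to $p_*$.

\begin{lemma}[Angular spectral function]\label{lem:Weyl}
For $\lambda\ge0$ and $\omega\in\Omega$,
\[
\sum_{\lambda_j\le\lambda}|\psi_j(\omega)|^2\le C(1+\lambda)^{(N-1)/2}.
\]
In particular, $\|\psi\|_{L^\infty}\le C\|\psi\|$ on $E$, and $\Theta_p>0$.
\end{lemma}

This standard consequence of diamagnetism is proved in Appendix~\ref{app:dia}.

Let $\Cyl:=\R\times\Sph$, with measure $\dd t\dd\omega$. For $g\in L^2(\Cyl)$,
let $\hat g_j(\xi)$ be the unitary Fourier transform in $t$ of the coefficient of
$\psi_j$ in $g(t,\cdot)$. The operator
$\mathcal L:=-\partial_t^2-\Delta_\a-\lambda_1\ge0$ multiplies $\hat g_j(\xi)$ by
\[
z_j(\xi):=\xi^2+\lambda_j-\lambda_1.
\]
Set $\|g\|_\sigma:=\|(1+\mathcal L)^{\sigma/2}g\|_{L^2(\Cyl)}$.

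\begin{lemma}[Sobolev inequality for families]\label{lem:Rumin}
Suppose that $\|\sum_ic_iv_i\|_\sigma^2\le\sum_i|c_i|^2$ for all complex
$c_1,\dots,c_n$. Then $\varrho:=\sum_i|v_i|^2$ satisfies
$\int_\Cyl\varrho^{p_*}\le Cn$. In particular,
\begin{equation}\label{eq:Sob}
\|v\|_{L^{2p}(\Cyl)}\le C\|v\|_\sigma,\qquad1\le p\le p_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_\tau$ be the spectral projection of $(1+\mathcal L)^\sigma$ on $[0,\tau]$.
For $\lambda\ge1$, Lemma~\ref{lem:Weyl} gives
\[
\sum_j|\psi_j(\omega)|^2\,\bigl|\{\xi:1+z_j(\xi)\le\lambda\}\bigr|
\le C\lambda^{N/2}.
\]
Use Cauchy--Schwarz and sum over dyadic values of $\lambda$. Since $N/2>\sigma$,
we get
\[
|P_\tau v(t,\omega)|^2\le\frac{\|v\|_\sigma^2}{2\pi}\sum_j|\psi_j(\omega)|^2
\int_{\{(1+z_j)^\sigma\le\tau\}}\frac{\dd\xi}{(1+z_j)^\sigma}
\le C\tau^{q-1}\|v\|_\sigma^2.
\]
Taking $v=\sum c_iv_i$ and optimizing in the $c_i$ yields
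$\sum_i|P_\tau v_i|^2\le C\tau^{q-1}$ pointwise. By the triangle inequality in
$\mathbb C^n$,
\begin{align*}
n\ge\sum_i\|v_i\|_\sigma^2
&=\int_\Cyl\int_0^\infty\sum_i|v_i-P_\tau v_i|^2\dd\tau\\
&\ge\int_\Cyl\int_0^\infty\bigl(\sqrt\varrho-C\tau^{(q-1)/2}\bigr)_+^2\dd\tau
=c\int_\Cyl\varrho^{p_*}.
\end{align*}
The case $n=1$ and interpolation with $L^2$ give \eqref{eq:Sob}.
\end{proof}

Put $T_k:=\sum_{i=1}^kY_i$ and $W_k:=\frac14\sum_{i=1}^kY_i^2$.

\begin{lemma}[Iterated logarithms]\label{lem:logs}
For $s\ge2$, $k\ge0$ and $i\ge1$,
\begin{equation}\label{eq:logs}
Y_i\le\frac1s,\qquad T_k\le\frac4s,\qquad W_k\le\frac1{s^2},\qquad
Y_i(s-1)\ge\Bigl(1+\frac1s\Bigr)Y_i(s).
\end{equation}
Moreover, $L_{k+1}'=Y_k$, and $\Psi:=Y_k^{-1/2}$ satisfies
$\Psi'=\frac12T_k\Psi$ and $-\Psi''=W_k\Psi$.
\end{lemma}

\begin{proof}
The inequality $\log x\ge2(x-1)/(x+1)$ for $x\ge1$ gives, by induction,
$L_i(s)\ge(i+3)/(i+1)$. Thus $sY_i\le12/((i+2)(i+3))$. These numbers are at most
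$1$ and have sum $4$, which proves the first three bounds. The fourth holds
because $sY_i(s)$ is nonincreasing. From $L_{i+1}'=L_i'/L_i$ we get
$L_{k+1}'=Y_k$ and $Y_i'=-Y_iT_i$. Hence $\Psi'/\Psi=T_k/2$ and
\[
\Psi''/\Psi=\tfrac14T_k^2-\tfrac12\sum_{i\le k}Y_iT_i=-W_k.\qedhere
\]
\end{proof}

We use Bliss's inequality \cite{Bl}, which for $p=1$ is Hardy's: if $p\ge1$,
$\zeta(0)=0$ and $\zeta'\in L^2(0,\infty)$, then
\begin{equation}\label{eq:Bliss}
\int_0^\infty|\zeta'|^2\dd r\ge
b_p\Bigl(\int_0^\infty\frac{|\zeta|^{2p}}{r^{p+1}}\dd r\Bigr)^{1/p},
\end{equation}
and $b_p$ is the best constant on $C_c^\infty(0,\infty)$. For $p>1$, equality
holds for $\zeta=r(1+r^{p-1})^{-1/(p-1)}$. The change of variables in the next
lemma is the usual one for iterated logarithms; compare \cite{FT,AFT}.

\begin{lemma}[Bliss's inequality with a boundary term]\label{lem:halfline}
Let $s_0\ge2$, and let $h:[s_0,\infty)\to E$ be bounded and locally absolutely
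continuous, with $h'\in L^2$. Set
\[
J:=\int_{s_0}^\infty\bigl(\|h'\|^2-W_k\|h\|^2\bigr)\dd s
+\frac3{s_0}\|h(s_0)\|^2.
\]
Then, for $p\ge1$,
\[
\sup_{s\ge s_0}Y_{k+1}\|h\|^2\le J,\qquad
b_p\Bigl(\int_{s_0}^\infty Y_{k+1}^{p+1}\|h\|^{2p}\dd s\Bigr)^{1/p}\le J.
\]
\end{lemma}

\begin{proof}
Write $h(s)=\Psi(s)\zeta(r)$ with $r=L_{k+1}(s)$, and let $r_0=L_{k+1}(s_0)$.
Integrate the identity $\|h'\|^2=\Psi^2\|(h/\Psi)'\|^2+\Psi'(\|h\|^2/\Psi)'$ by
parts. The boundary term at infinity vanishes, since $T_k\to0$. As
$\dd r=Y_k\dd s$, we obtain
\begin{equation}\label{eq:change1}
\int_{s_0}^\infty\bigl(\|h'\|^2-W_k\|h\|^2\bigr)\dd s
=\int_{r_0}^\infty\|\zeta'\|^2\dd r-\tfrac12T_k(s_0)\|h(s_0)\|^2.
\end{equation}
Also,
\begin{equation}\label{eq:change2}
Y_{k+1}\|h\|^2=\frac{\|\zeta\|^2}{r},\qquad
Y_{k+1}^{p+1}\|h\|^{2p}\dd s=\frac{\|\zeta\|^{2p}}{r^{p+1}}\dd r.
\end{equation}
Extend $\zeta$ linearly to $[0,r_0]$, with $\zeta(0)=0$. This adds
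$Y_{k+1}(s_0)\|h(s_0)\|^2$ to its Dirichlet integral, so
$\int_0^\infty\|\zeta'\|^2\le J$ by \eqref{eq:logs}. The first claim now follows
from Cauchy--Schwarz, and the second from \eqref{eq:Bliss} applied to
$\|\zeta\|$.
\end{proof}

\section{Reduction to the cylinder}\label{sec:reduction}

\subsection{Logarithmic polar coordinates}

Write $x=\rho\omega$, $\rho=e^t\cos\theta$ and $y=e^t\sin\theta$, where
$0\le\theta<\pi/2$, and substitute
\begin{equation}\label{eq:uG}
u=\rho^{-(N-2)/2}e^{-(1+\alpha)t/2}\,G(t,\theta,\omega).
\end{equation}
Then $u\in\mathcal C$ if and only if
$G\in C_c^\infty(\R\times[0,\pi/2)\times\Omega)$. For a function $f$ on $\R^N$,
we call
\[
g(t,\omega):=e^{(N-2\sigma)t/2}f(e^t\omega)
\]
the \emph{lift} of $f$. The lift of $u(\cdot,0)$ is $G|_{\theta=0}$, the lift of
$w_\psi$ is $\psi$, and $\int|x|^{-2\sigma}|f|^2\dd x=\int_\Cyl|g|^2$. Dilations
act as translations in $t$, so from now on we take $R=1$. With $s=\ell+|t|$,
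\begin{equation}\label{eq:Rcyl}
\mathcal R_{k,p}[f]=4\Lambda\int_\Cyl W_k(s)|g|^2
+\mathcal S_p\Bigl(\int_\Cyl Y_{k+1}(s)^{p+1}|g|^{2p}\Bigr)^{1/p}.
\end{equation}

Since $\a$ is tangential,
$|\nabla_\Aext u|^2=|\partial_\rho u|^2+|\partial_yu|^2+\rho^{-2}|\nabla_\a u|^2$.
After integration by parts, the first factor in \eqref{eq:uG} changes the weight
$\rho^{N-1}$ to $\rho$ and adds the potential $(N-2)^2/(4\rho^2)$. The second
factor removes the weight $e^{(1+\alpha)t}$ and adds the constant
$(1+\alpha)^2/4$. With
\[
\varpi(\theta):=\cos\theta\,\sin^\alpha\theta,\qquad
U_0(\theta):=\frac{(1+\alpha)^2-\beta_1^2}4+\frac{\mu^2}{4\cos^2\theta},
\]
we therefore have
\begin{equation}\label{eq:QG}
Q[u]=\int_\Cyl\int_0^{\pi/2}\Bigl(|\partial_tG|^2+|\partial_\theta G|^2+U_0|G|^2
+\frac{|\nabla_\a G|^2-\lambda_1|G|^2}{\cos^2\theta}\Bigr)
\varpi\dd\theta\dd t\dd\omega.
\end{equation}

\subsection{The boundary symbol}

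Let $z_*:=((3-\alpha+\mu)^2-\beta_1^2)/4$, which is positive by \eqref{hyp}. For
$z>-z_*$ define
\begin{gather*}
\mathfrak q_z[\varphi]:=\int_0^{\pi/2}
\bigl(|\varphi'|^2+(U_0+z)|\varphi|^2\bigr)\varpi\dd\theta,\qquad
d_\pm:=\frac{1+\alpha+\mu\pm\sqrt{\beta_1^2-4z}}4,\\
M(z):=\frac{2\Gamma(1-\sigma)}{\Gamma(\sigma)}\,
\frac{\Gamma(d_++\sigma)\Gamma(d_-+\sigma)}{\Gamma(d_+)\Gamma(d_-)}.
\end{gather*}
Thus $M(z)$ is \eqref{eq:K} with $\beta_1^2$ replaced by $\beta_1^2-4z$. The
numbers $d_\pm$ are real or complex conjugate, and $d_\pm+\sigma$ have positive
real part. Since $M$ is even in the square root, it is real-analytic on
$(-z_*,\infty)$, and
\[
M(0)=\K,\qquad M'(0)=4\Lambda.
\]

\begin{lemma}[Variational characterization of the symbol]\label{lem:symbol}
For $z>-z_*$ and $\varphi\in C_c^\infty([0,\pi/2))$ one has
$\mathfrak q_z[\varphi]\ge M(z)|\varphi(0)|^2$, and $M(z)$ is the infimum of
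$\mathfrak q_z[\varphi]$ under the constraint $\varphi(0)=1$. Moreover, $M'>0$,
and $M(z)\sim\kappa_\sigma z^\sigma$ as $z\to\infty$.
\end{lemma}

\begin{proof}
We use a hypergeometric ground state, as \cite{Tz15,CZ} do for $z=0$. Put
$X=\cos^2\theta$. Then
\[
\varpi^{-1}(\varpi\varphi')'
=4\bigl(X(1-X)\varphi_{XX}+(1-(2-\sigma)X)\varphi_X\bigr).
\]
The substitution $\varphi=X^{\mu/4}F(X)$ turns
$(\varpi\varphi')'=\varpi(U_0+z)\varphi$ into the hypergeometric equation
\eqref{eq:hyp-ode} with parameters $d_+$, $d_-$ and $1+\mu/2=d_++d_-+\sigma$.
Take $F=\F(d_+,d_-;1+\mu/2;\cdot)$. For every integer $n\ge0$,
\[
16(d_++\sigma+n)(d_-+\sigma+n)=(3-\alpha+\mu+4n)^2-\beta_1^2+4z>0.
\]
Hence the series on the right of Euler's transformation \eqref{eq:Euler} has
positive coefficients, and $F>0$ on $[0,1)$. By \eqref{eq:connection}, $F(1)>0$
as well. The same formula shows that the positive solution
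$\Phi:=X^{\mu/4}F(X)/F(1)$ has the form
\[
\Phi(\theta)=\Phi_1(\theta^2)-\frac{M(z)}{2\sigma}\,\theta^{2\sigma}
\Phi_2(\theta^2)
\]
near $\theta=0$, with $\Phi_1,\Phi_2$ analytic and equal to $1$ at $0$. Thus
$\Phi(0)=1$, $\varpi\Phi'\to-M(z)$ as $\theta\to0$, and $\varpi|\Phi'|^2$ is
integrable near $0$.

Let $\varphi$ be absolutely continuous and compactly supported in $[0,\pi/2)$,
with $\int\varpi|\varphi'|^2<\infty$. Integrating by parts on
$(\varepsilon,\pi/2)$ and letting $\varepsilon\to0$ gives
\[
\mathfrak q_z[\varphi]=M(z)|\varphi(0)|^2
+\int_0^{\pi/2}\varpi\Phi^2|(\varphi/\Phi)'|^2\dd\theta.
\]
This proves the lower bound. Near $\pi/2$ we have
$\varpi\Phi^2=O(\pi/2-\theta)$. The last integral can therefore be made
arbitrarily small by taking for $\varphi$ the product of $\Phi$ with a
logarithmic cutoff at $\pi/2$. To make $\varphi$ smooth, approximate $\varphi'$
in $L^2(\varpi\dd\theta)$ by smooth functions supported in a fixed interval
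$[0,\theta_1]$, $\theta_1<\pi/2$, and integrate from $\pi/2$. The primitives
converge uniformly, because $1/\varpi\in L^1(0,\theta_1)$. This identifies the
infimum.

The asymptotic formula is Stirling's. As an infimum of increasing affine
functions, $M$ is concave and nondecreasing. It is unbounded above, so $M'>0$.
\end{proof}

For $g\in L^2(\Cyl)$ define
\[
\mathfrak d[g]:=\sum_j\int_\R\bigl(M(z_j(\xi))-\K\bigr)|\hat g_j(\xi)|^2\dd\xi
\in[0,\infty].
\]

\begin{proposition}[Lower and upper bounds for the deficit]\label{prop:reduction}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $u\in\mathcal C$ and $g$ is the lift of $u(\cdot,0)$, then
$\D[u]\ge\mathfrak d[g]$.
\item Given $\eta\in C_c^\infty(\R)$ and $\varepsilon>0$, there is $\delta>0$
with the following property. If $\phi\in C_c^\infty(\Omega)$, $\|\phi\|=1$ and
$q_\a[\phi]\le\lambda_1+\delta$, then $\eta(t)\phi(\omega)$ is the lift of the
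trace of some $u\in\mathcal C$ with
\[
\D[u]\le4\Lambda\int_\R|\eta'|^2\dd t+\varepsilon.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The numerator of the last term in \eqref{eq:QG} has nonnegative integral in
$\omega$, so replacing $\cos^{-2}\theta$ by $1$ there gives a lower bound. By
Parseval's identity and Lemma~\ref{lem:symbol},
\[
Q[u]\ge\sum_j\int_\R\mathfrak q_{z_j(\xi)}[\hat G_j(\xi,\cdot)]\dd\xi
\ge\sum_j\int_\R M(z_j(\xi))|\hat g_j(\xi)|^2\dd\xi.
\]

(ii) For $G=\eta(t)\varphi(\theta)\phi(\omega)$, formula \eqref{eq:QG} reads
\begin{equation}\label{eq:product-test}
Q[u]=\int|\eta'|^2\int\varpi|\varphi|^2+\int|\eta|^2\Bigl(\mathfrak q_0[\varphi]
+(q_\a[\phi]-\lambda_1)\int\frac{\varpi|\varphi|^2}{\cos^2\theta}\Bigr).
\end{equation}
Choose $\varphi_n\in C_c^\infty([0,\pi/2))$ with $\varphi_n(0)=1$ and
$\mathfrak q_0[\varphi_n]\to\K$. For $-z_*<z<0$, the inequality
$\mathfrak q_z[\varphi_n]\ge M(z)$ gives
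\[
\limsup_n\int\varpi|\varphi_n|^2\le\frac{M(0)-M(z)}{|z|}.
\]
The right side tends to $4\Lambda$ as $z\uparrow0$. Take $\varphi=\varphi_n$ with
$n$ large, and then take $\delta$ small.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Splitting the trace}

\begin{lemma}[Slow and coercive parts]\label{lem:split}
There are $c_0>0$ and a linear map $g\mapsto h$ from $L^2(\Cyl)$ to $H^1(\R;E)$
such that, with $v:=g-h$,
\begin{equation}\label{eq:split}
\mathfrak d[g]\ge4\Lambda\Bigl(\int_\R\|h'\|^2\dd t+2c_0\|v\|_\sigma^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula there is $z_0\in(0,\lambda_{m+1}-\lambda_1]$ such that
$M(z)-\K\ge4\Lambda z-2\Lambda z^2/z_0$ on $[0,z_0]$. Let
$\chi(z):=(1-z/z_0)_+$. Since $\chi^2\le\chi$,
\[
M(z)-\K-4\Lambda z\chi(z)^2\ge2\Lambda z^2/z_0=2\Lambda z_0(1-\chi(z))^2,
\qquad0\le z\le z_0.
\]
For $z\ge z_0$, Lemma~\ref{lem:symbol} gives $M(z)-\K\ge c(1+z)^\sigma$. Hence,
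for some $c_0>0$,
\[
M(z)-\K\ge4\Lambda\bigl(z\chi(z)^2+2c_0(1+z)^\sigma(1-\chi(z))^2\bigr),
\qquad z\ge0.
\]
Set $h:=\chi(\mathcal L)g$. Then $\hat h_j(\xi)=0$ unless $j\le m$ and
$\xi^2\le z_0$. So $h\in H^1(\R;E)$, and \eqref{eq:split} follows.
\end{proof}

\subsection{The lower bound}

Assertions (i) and (ii) of Theorem~\ref{thm:main} follow from \eqref{eq:Rcyl},
Proposition~\ref{prop:reduction}(i) and the next result.

\begin{proposition}[Sharp inequality on the cylinder]\label{prop:cyl}
Let $1\le p\le p_*$. There is $\ell_*$ such that, for $\ell\ge\ell_*$, $k\ge0$,
$g\in L^2(\Cyl)$ and $s=\ell+|t|$,
\begin{equation}\label{eq:cyl}
\frac{\mathfrak d[g]}{4\Lambda}\ge\int_\Cyl W_k(s)|g-\psi|^2
+b_p\Theta_p\Bigl(\int_\Cyl Y_{k+1}(s)^{p+1}|g-\psi|^{2p}\Bigr)^{1/p}
\end{equation}
in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\psi=h(0)$, with $h$ as in Lemma~\ref{lem:split};
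\item $\psi=0$, and $g$ vanishes for $t\in I_0$, where $I_0$ is $(0,\infty)$ or
$(-\infty,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\mathfrak d[g]<\infty$ and $\ell\ge4$. Put
$\tilde h:=h-\psi$, so that $g-\psi=\tilde h+v$. In case (a), let $\mathcal I$
consist of both half-lines. In case (b), let it consist of the half-line opposite
to $I_0$. In both cases $g-\psi$ vanishes almost everywhere outside
$\Cyl':=\bigcup_{I\in\mathcal I}I\times\Sph$.

On each $I\in\mathcal I$ we apply Lemma~\ref{lem:halfline} to $\tilde h$ in the
\emph{shifted} variable $s-1$, with $s_0=\ell-1$. Set
\[
J_I:=\int_I\bigl(\|h'\|^2-W_k(s-1)\|\tilde h\|^2\bigr)\dd t
+\frac3{\ell-1}\|\tilde h(0)\|^2\ge0,\qquad J:=\sum_{I\in\mathcal I}J_I.
\]
The function $\tilde h$ takes values in $E$, and $\sum J_I^p\le J^p$. So
Lemmas~\ref{lem:Weyl} and~\ref{lem:halfline} and the definition of $\Theta_p$
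give
\begin{equation}\label{eq:slow}
Y_{k+1}(s)|\tilde h|^2\le CJ\quad\text{on }\Cyl',\qquad
\int_{\Cyl'}Y_{k+1}(s-1)^{p+1}|\tilde h|^{2p}
\le\Bigl(\frac J{b_p\Theta_p}\Bigr)^p.
\end{equation}

\smallskip\noindent\emph{The boundary term.}
In case (a), $\tilde h(0)=0$. In case (b), $h=-v$ on $I_0$, and therefore
\[
\|h(0)\|^2\le\int_{I_0}\bigl(\|h'\|^2+\|h\|^2\bigr)\dd t
\le\int_{I_0}\|h'\|^2\dd t+\|v\|_\sigma^2.
\]
Since $3/(\ell-1)\le4/\ell\le1$, in both cases
\begin{equation}\label{eq:Jbound}
J+\int_{\Cyl'}W_k(s-1)|\tilde h|^2
\le\int_\R\|h'\|^2\dd t+\frac4\ell\|v\|_\sigma^2.
\end{equation}

\smallskip\noindent\emph{The Hardy terms.}
We have $|\tilde h+v|^2\le(1+1/s)|\tilde h|^2+(1+s)|v|^2$. By \eqref{eq:logs},
\[
W_k(s)|g-\psi|^2\le W_k(s-1)|\tilde h|^2+\frac2\ell|v|^2.
\]
Combine this with \eqref{eq:Jbound} and \eqref{eq:split}. For $\ell\ge6/c_0$ we
obtain
\begin{equation}\label{eq:JP}
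\frac{\mathfrak d[g]}{4\Lambda}-\int_\Cyl W_k(s)|g-\psi|^2\ge J+P,
\qquad P:=c_0\|v\|_\sigma^2.
\end{equation}

\smallskip\noindent\emph{The Sobolev term.}
By the mean value theorem,
$|\tilde h+v|^{2p}\le|\tilde h|^{2p}+C|\tilde h|^{2p-1}|v|+C|v|^{2p}$. Young's
inequality then gives
\[
|\tilde h+v|^{2p}\le\Bigl(1+\frac1s\Bigr)|\tilde h|^{2p}
+Cs|\tilde h|^{2p-2}|v|^2+C|v|^{2p}.
\]
Multiply by $Y_{k+1}(s)^{p+1}$. By \eqref{eq:logs} and the first bound in
\eqref{eq:slow}, the three resulting weights satisfy, on $\Cyl'$,
\begin{gather*}
\Bigl(1+\frac1s\Bigr)Y_{k+1}(s)^{p+1}\le Y_{k+1}(s-1)^{p+1},\\
sY_{k+1}(s)^{p+1}|\tilde h|^{2p-2}\le CJ^{p-1}sY_{k+1}(s)^2\le\frac C\ell J^{p-1},
\qquad Y_{k+1}(s)^{p+1}\le\frac1\ell.
\end{gather*}
Integrate, using the second bound in \eqref{eq:slow} and \eqref{eq:Sob}. This
gives
\[
(b_p\Theta_p)^p\int_\Cyl Y_{k+1}(s)^{p+1}|g-\psi|^{2p}
\le J^p+\frac{C_1}\ell\bigl(J^{p-1}P+P^p\bigr),
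\]
with $C_1$ independent of $k$, $\ell$ and $g$. On the other hand,
\[
(J+P)^p\ge J^p+P(J+P)^{p-1}\ge J^p+\tfrac12\bigl(J^{p-1}P+P^p\bigr).
\]
Thus the last term of \eqref{eq:cyl} is at most $J+P$ when $\ell\ge2C_1$. In view
of \eqref{eq:JP}, the proposition holds with $\ell_*=\max\{4,6/c_0,2C_1\}$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

We prove Theorem~\ref{thm:main}(iii). The argument works for every $\ell\ge2$.
Applying Proposition~\ref{prop:reduction}(ii) to $\eta(t/n)$ and letting
$n\to\infty$ shows that $\K$ cannot be increased. The support of $\eta$ may be
placed in either half-line, so this covers assertions (i) and (ii).

\begin{proposition}[Sharpness of the remainder]\label{prop:sharp}
Fix $k\ge0$, $p\ge1$ and $s_1\ge\ell\ge2$. Suppose that assertion (i) or (ii) of
Theorem~\ref{thm:main} holds when $\mathcal S_p$ is replaced by $\mathcal S>0$
and the last integral in \eqref{eq:remainder} is restricted to $\{s\ge s_1\}$.
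Then $\mathcal S\le\mathcal S_p$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $k$, $\ell$ and the function $\zeta$ below.
We use traces supported in $\{t<0\}$; reflection in $t$ covers the other
alternative in (ii). Fix a real nonzero $\zeta\in C_c^\infty(0,\infty)$, and put
\[
\eta_n(t):=\sqrt n\,Y_k(s)^{-1/2}\,\zeta\bigl(L_{k+1}(s)/n\bigr)\quad(t<0),
\qquad\eta_n(t):=0\quad(t\ge0).
\]
For large $n$, $\eta_n$ is smooth and compactly supported in
$\{t<0,\ s\ge\bar s_n\}$, where $\bar s_n\to\infty$. By \eqref{eq:change1},
\eqref{eq:change2} and scaling in $r$,
\[
\int_\R(\eta_n'^2-W_k\eta_n^2)\dd t=\int_0^\infty\zeta'^2\dd r=:Z_1,\qquad
\int_\R Y_{k+1}^{p+1}|\eta_n|^{2p}\dd t
=\int_0^\infty\frac{|\zeta|^{2p}}{r^{p+1}}\dd r=:Z_2.
\]

Let $\psi_*\in E$ be a minimizer in \eqref{eq:bTheta} with $\|\psi_*\|=1$. Choose
normalized $\phi_n\in C_c^\infty(\Omega)$ converging to $\psi_*$ in the form
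norm. If the convergence is fast enough, Proposition~\ref{prop:reduction}(ii)
gives $u_n\in\mathcal C$ whose traces have lifts $g_n=\eta_n\phi_n$ and which
satisfy
\begin{equation}\label{eq:test1}
\D[u_n]-4\Lambda\int_\Cyl W_k|g_n|^2\le4\Lambda Z_1+o(1).
\end{equation}
Let $\|\cdot\|_*$ be the $L^{2p}$ norm for the finite measure
$\dd\mathfrak m=\mathbf 1_{\{s\ge s_1\}}Y_{k+1}^{p+1}\dd t\dd\omega$. By Fatou's
lemma,
\begin{equation}\label{eq:test2}
\liminf_n\|g_n\|_*^2\ge Z_2^{1/p}/\Theta_p.
\end{equation}

We claim that subtracting $\psi\in E$ does not affect these estimates, uniformly
in $\psi$. If $k\ge1$, completing the square in $\|\psi\|$ gives
\[
\int_\Cyl W_k|g_n-\psi|^2\ge\int_\Cyl W_k|g_n|^2
-\Bigl(\int_\R W_k|\eta_n|\dd t\Bigr)^2\Big/\int_\R W_k\dd t.
\]
Here $\eta_n^2\le Z_1/Y_{k+1}\le Cs^{3/2}$ and $W_k\le s^{-2}$. Hence
$\int W_k|\eta_n|\le C\bar s_n^{-1/4}\to0$. Next, let
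$\Cyl_n:=\{t<0,\ s\ge\bar s_n\}$ and
$\varepsilon_n:=(\mathfrak m(\Cyl_n)/\mathfrak m(\{t>0\}))^{1/(2p)}$, so that
$\varepsilon_n\to0$. The function $\psi$ does not depend on $t$, and $g_n=0$ for
$t>0$. Therefore
\[
\|\psi\mathbf 1_{\Cyl_n}\|_*=\varepsilon_n\|\psi\mathbf 1_{\{t>0\}}\|_*
\le\varepsilon_n\|g_n-\psi\|_*,
\]
and so $\|g_n\|_*\le(1+\varepsilon_n)\|g_n-\psi\|_*$. This proves the claim.

Under either hypothesis, \eqref{eq:test1} and \eqref{eq:test2} now yield
$\mathcal S\le4\Lambda\Theta_pZ_1/Z_2^{1/p}$. The infimum of $Z_1/Z_2^{1/p}$ over
$\zeta$ is $b_p$.
\end{proof}

Taking $s_1=\ell$ shows that $\mathcal S_p$ is optimal. A factor tending to
infinity exceeds $2$ for $s\ge s_1$ if $s_1$ is large, so the weight is optimal
too. Finally, $\mathcal S_1=\Lambda$, and $\mathcal R_{i-1,1}$ is exactly the sum
of the first $i$ Hardy terms. If the $i$-th coefficient could be increased, then
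dropping all later terms would contradict Proposition~\ref{prop:sharp} with
$(k,p)=(i-1,1)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:maximal}
As $\beta_1\uparrow3-\alpha+\mu$, formula \eqref{eq:K} gives $\K\to-\infty$.
Since $Q$ decreases with $\beta_1$, no real trace coefficient is admissible for
$\beta_1\ge3-\alpha+\mu$. If $\mu^2<0$, the failure of Hardy's inequality in the
plane gives $\varphi\in C_c^\infty(0,\pi/2)$, supported near $\pi/2$, with
$\mathfrak q_0[\varphi]<0$. Then \eqref{eq:product-test} produces
$u\in\mathcal C$ with zero trace and $Q[u]<0$.
\end{remark}

\section{Comparison with the nonmagnetic case}\label{sec:nonmag}

Let $\a=0$, $\Sigma=\emptyset$ and $\beta_1=0$. Then $\mu=N-2$, the space $E$
consists of the constants, and $\Theta_p=|\Sph|^{1-1/p}$. Write
$\psi^{(1)}(x)=\sum_{n\ge0}(x+n)^{-2}$ for the trigamma function. By
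\eqref{eq:Lambda} and Theorem~\ref{thm:frac}, once the $1$ in the logarithmic
weights of \eqref{eq:Tz} is replaced by a large $\ell$, the best coefficients of
the two terms are
\[
\frac\Lambda{\kappa_\sigma}=\frac{\mathcal H}{16}
\Bigl(\psi^{(1)}\bigl(\tfrac{N-2\sigma}4\bigr)
-\psi^{(1)}\bigl(\tfrac{N+2\sigma}4\bigr)\Bigr),\qquad
\frac{\mathcal S_{p_*}}{\kappa_\sigma}
=\frac{4\Lambda}{\kappa_\sigma}\,b_{p_*}|\Sph|^{2\sigma/N}.
\]
Since $\ell+|t|\le\ell(1+|t|)$, the bounds with the original weights follow, with
smaller constants.

For $N\ge3$ and $\sigma\to1$, the relation $\psi^{(1)}(x)-\psi^{(1)}(x+1)=x^{-2}$
gives $\Lambda/\kappa_\sigma\to1/4$, the coefficient in \cite{FT}. Using
$S_N=\pi N(N-2)(\Gamma(N/2)/\Gamma(N))^{2/N}$, one finds that
$\mathcal S_{p_*}/\kappa_\sigma$ tends to the constant in \eqref{eq:AFT}.

For $N=3$ and $\sigma=1/2$ we have $\kappa_\sigma=1$, $\mathcal H=2/\pi$,
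$\psi^{(1)}(1/2)-\psi^{(1)}(1)=\pi^2/3$, $p_*=3/2$ and
$b_{3/2}=\frac32\,15^{-1/3}$. These values give \eqref{eq:Kato}.

\section{The fractional inequality and eigenvalue bounds}\label{sec:frac}

In this section $\beta_1=\beta_2=0$. Thus $\K>0$ and
$Q[u]=\int y^\alpha|\nabla_\Aext u|^2$.

\subsection{The proof of Theorem \ref{thm:frac}}

We use two facts from \cite[Proposition 7.1 and Lemma 7.3]{CZ}. Let
$f\in C_c^\infty(\R^N\setminus\Gamma_\Sigma)$.
\begin{enumerate}[label=(E\arabic*)]
\item Every $u\in\mathcal C$ with trace $f$ satisfies
$Q[u]\ge\kappa_\sigma\|(-\Delta_\A)^{\sigma/2}f\|_{L^2}^2$.
\item There is a $Q$-Cauchy sequence $u_n\in\mathcal C$ such that
$u_n(\cdot,0)\to f$ in $L^2(\R^N)$ and
$Q[u_n]\to\kappa_\sigma\|(-\Delta_\A)^{\sigma/2}f\|_{L^2}^2$.
\end{enumerate}
These are stated in \cite{CZ} for $N\ge3$ or $\lambda_1>0$. That hypothesis
enters their proofs only through $\ker(-\Delta_\A)=\{0\}$, which always holds: by
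the diamagnetic inequality, an element of the kernel has constant modulus.

Let $g$ and $g_n$ be the lifts of $f$ and of the traces in (E2). Applying
$\D\ge0$ to the differences $u_n-u_l$ shows that $g_n\to g$ in $L^2(\Cyl)$. By
Fatou's lemma and Proposition~\ref{prop:reduction}(i),
\begin{equation}\label{eq:dh}
\mathfrak d[g]\le\liminf_n\D[u_n]=\kappa_\sigma\mathfrak h[f].
\end{equation}
The inequalities of Theorem~\ref{thm:frac} now follow from
Proposition~\ref{prop:cyl}. By (E1),
$\kappa_\sigma\mathfrak h[u(\cdot,0)]\le\D[u]$ on $\mathcal C$. So any of the
improvements excluded by Theorem~\ref{thm:main}(iii) is excluded here as
well.\qed

\subsection{The proof of Theorem \ref{thm:CLR}}

Let $n(V,\tau):=\#\{j:e_j(V)<-\tau\}$. This is the supremum of the dimensions of
the subspaces $X\subset C_c^\infty(\R^N\setminus\Gamma_\Sigma)$ on which
$\mathfrak h[f]+\int(\tau-V)|f|^2$ is negative definite. Write the lift of $f$ as
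$g=h+v$, as in Lemma~\ref{lem:split}. By \eqref{eq:dh},
\begin{equation}\label{eq:hv}
\int_\R\|h'\|^2\dd t+\|v\|_\sigma^2\le C\mathfrak h[f].
\end{equation}
In particular, $\mathfrak h$ is positive definite. With $U:=|x|^{2\sigma}V$, we
have $V|f|^2\dd x=U|g|^2\dd t\dd\omega$ and $V^q\dd x=U^q\dd t\dd\omega$. For a
finite family $f_i$ we put $\varrho_h:=\sum|h_i|^2$ and
$\varrho_v:=\sum|v_i|^2$.

\smallskip\noindent\emph{Proof of (i).}
Let $X$ be a finite-dimensional subspace as above, with $\tau=0$. The condition
$h(0)=0$ defines a subspace of dimension $n\ge\dim X-m$. Let $f_1,\dots,f_n$ be
an $\mathfrak h$-orthonormal basis of it. Then
\[
n\le2\int_\Cyl U(\varrho_h+\varrho_v).
\]
By \eqref{eq:hv} and Lemma~\ref{lem:Rumin}, $\int\varrho_v^{p_*}\le Cn$. On this
subspace $|h(t,\omega)|^2\le C|t|\,\mathfrak h[f]$, so Bessel's inequality gives
$\varrho_h\le C|t|$. The one-dimensional Hardy inequality gives
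$\int\varrho_h/t^2\le Cn$. Together these bounds imply
\[
\int_\Cyl(1+|t|)^{-p_*-1}(\varrho_h+\varrho_v)^{p_*}\le Cn.
\]
Since $(p_*+1)q/p_*=2q-1$, H\"older's inequality yields
\[
n\le Cn^{1/p_*}\Bigl(\int_\Cyl U^q(1+|t|)^{2q-1}\Bigr)^{1/q},
\]
which is the upper bound.

For the lower bound, suppose that $U\ge c_1>0$ for $t$ in a bounded interval $I$.
Choose $\eta\in C_c^\infty(\R)$ equal to $1$ on $I$, and $\varepsilon>0$, such
that $4\Lambda\int|\eta'|^2+\varepsilon<\kappa_\sigma c_1|I|$. Let $\delta$ be as
in Proposition~\ref{prop:reduction}(ii). Approximating a basis of $E$ gives an
$m$-dimensional subspace of $C_c^\infty(\Omega)$ on which
$q_\a[\phi]\le(\lambda_1+\delta)\|\phi\|^2$. By (E1), the functions with lifts
$\eta\phi$ form an $m$-dimensional space on which $\mathfrak h[f]-\int V|f|^2$ is
negative definite.

\smallskip\noindent\emph{Proof of (ii).}
Let $r:=q+\gamma/2$. We first show that
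\begin{equation}\label{eq:n1}
n(V,1)\le C\mathcal V,\qquad
\mathcal V:=\int_{\R^N}\bigl(V-\tfrac14\bigr)_+^r\dd x.
\end{equation}
The function $\tilde V:=(V-\frac12)_+$ satisfies $\int\tilde V^b\le C\mathcal V$
for $b\in\{1,q,r\}$. Let $X$ be as above, with $\tau=1$ and dimension $n\ge1$.
Let $f_i$ be a basis of $X$ that is orthonormal for
$\mathfrak h_1[f]:=\mathfrak h[f]+\frac12\int|f|^2$. Then
$n\le\int\tilde V\sum|f_i|^2$, and again $\int\varrho_v^{p_*}\le Cn$.

Since $\int|f|^2\dd x\ge\int_{\{t>0\}}|g|^2$, estimate \eqref{eq:hv} bounds the
squared norm of $h$ in $H^1((0,\infty);E)$ by $C\mathfrak h_1[f]$. It also
controls $h'$ on the whole line. Hence
$|h(t,\omega)|^2\le C(1+t_-)\mathfrak h_1[f]$, where $t_-=\max\{-t,0\}$, and so
$\varrho_h\le C(1+t_-)$. It follows that
\begin{align*}
n&\le Cn^{1/p_*}\|\tilde V\|_{L^q}
+C\int_{\R^N}\tilde V\,|x|^{2\sigma-N}\Bigl(1+\log_+\frac1{|x|}\Bigr)\dd x\\
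&\le C\bigl(n^{1/p_*}\mathcal V^{1/q}+\mathcal V^{1/r}+\mathcal V\bigr).
\end{align*}
In the last step we used that the weight is bounded outside $B$ and belongs to
$L^{r'}(B)$, because $r'<p_*$. One of the three terms is at least $n/3$. As
$n\le n^r$, each alternative gives \eqref{eq:n1}.

The form $\mathfrak h$ is homogeneous of order $2\sigma$ under dilations, so
\eqref{eq:n1} implies $n(V,\tau)\le C\tau^{q-r}\int(V-\tau/4)_+^r$. Finally,
\begin{align*}
\sum_{e_j<0}|e_j|^\gamma&=\gamma\int_0^\infty\tau^{\gamma-1}n(V,\tau)\dd\tau\\
&\le C\int_{\R^N}V^r\int_0^{4V}\tau^{\gamma/2-1}\dd\tau\dd x
=C_\gamma\int_{\R^N}V^{\gamma+q}\dd x.
\end{align*}
This completes the proof.\qed

\section{Examples}\label{sec:examples}

The constants $\K$ and $\Lambda$ see the field only through $\lambda_1$. The
constant $\mathcal S_p$ also involves the eigenspace $E$, through $\Theta_p$.

\subsection{The planar Aharonov--Bohm potential}\label{sec:2D}

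Let $N=2$, $\Sigma=\emptyset$ and $\A=\bar a\,|x|^{-2}(-x_2,x_1)$. The
eigenfunctions are $e^{\ii n\vartheta}$, with eigenvalues $(n-\bar a)^2$,
$n\in\Z$. If $\bar a\notin\frac12+\Z$, then $m=1$ and
\[
\Theta_p=(2\pi)^{1-1/p}.
\]
If $\bar a\in\frac12+\Z$, then $m=2$. The normalized elements of $E$ then satisfy
$2\pi|\psi|^2=1+\varepsilon\cos(\vartheta-\vartheta_0)$, where $\varepsilon$
ranges over $[-1,1]$. The integral of the $p$-th power is even and convex in
$\varepsilon$, so it is largest at $\varepsilon=1$. Hence
\[
\Theta_p=(2\pi)^{1-1/p}\cdot\frac12
\Bigl(\frac{\sqrt\pi\,\Gamma(p+1)}{\Gamma(p+\frac12)}\Bigr)^{1/p}.
\]
For $p>1$ this is strictly smaller than $(2\pi)^{1-1/p}$, by Jensen's inequality.

Thus $\mathcal S_p$ drops at half-integer flux, although $\K$ and $\Lambda$ are
continuous in $\bar a$. It follows, say for $\beta_1=\beta_2=0$, that $\ell_*$
must tend to infinity as $\bar a\uparrow\frac12$. Otherwise we could pass to the
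limit in Theorem~\ref{thm:main}(ii) with $u$ and $\ell$ fixed, and contradict
Proposition~\ref{prop:sharp} at $\bar a=\frac12$.

\subsection{The Dirac monopole}

Let $N=3$, and let $\a$ be the monopole of charge $\nu$, $2\nu\in\Z$, with
$\Sigma$ the south pole. By \cite[Section 8.3]{CZ}, $-\Delta_\a$ is the Laplacian
of the monopole line bundle, and $\lambda_1=|\nu|$. Its lowest eigenspace is the
spin-$|\nu|$ representation of $SU(2)$, so $m=2|\nu|+1$. For normalized
$\psi\in E$, the function $4\pi|\psi|^2/m$ is the Husimi function of a unit
vector in this representation. Lieb and Solovej \cite{LS} proved that the
integral of any convex function of a Husimi function is maximized by coherent
states. For these, the Husimi function is a rotation of
$\cos^{4|\nu|}(\vartheta/2)$. Therefore
\[
\Theta_p=(4\pi)^{1-1/p}\,\frac{(2|\nu|p+1)^{1/p}}{2|\nu|+1}.
\]

\appendix

\section{Gamma and hypergeometric identities}

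The following formulas are in \cite[Chapters I and II]{Er}. For $a>0$,
\begin{equation}\label{eq:product}
\frac{\Gamma(a)^2}{\Gamma(a+b)\Gamma(a-b)}
=\prod_{n=0}^\infty\Bigl(1-\frac{b^2}{(a+n)^2}\Bigr).
\end{equation}
The function $F(X)=\F(a,b;c;X)=\sum_n\frac{(a)_n(b)_n}{(c)_nn!}X^n$ solves
\begin{equation}\label{eq:hyp-ode}
X(1-X)F''+(c-(a+b+1)X)F'-abF=0.
\end{equation}
If $c-a-b=\sigma\in(0,1)$ and $0<X<1$, then
\begin{equation}\label{eq:Euler}
F(X)=(1-X)^\sigma\,\F(a+\sigma,b+\sigma;c;X)
\end{equation}
and
\begin{equation}\label{eq:connection}
\begin{aligned}
F(X)={}&\frac{\Gamma(c)\Gamma(\sigma)}{\Gamma(a+\sigma)\Gamma(b+\sigma)}\,
\F(a,b;1-\sigma;1-X)\\
&+\frac{\Gamma(c)\Gamma(-\sigma)}{\Gamma(a)\Gamma(b)}(1-X)^\sigma\,
\F(a+\sigma,b+\sigma;1+\sigma;1-X).
\end{aligned}
\end{equation}

\section{Diamagnetism with a singular set}\label{app:dia}

\begin{proof}[Proof of Lemma~\ref{lem:Weyl}]
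Let $\Delta$ be the Laplace--Beltrami operator of $\Sph$. Fix $\lambda>0$ and
$\phi\in C_c^\infty(\Omega)$, and exhaust $\Omega$ by smooth relatively compact
open sets $\Omega_n$. Let $w_n\in H_0^1(\Omega_n)$ solve
$(\lambda-\Delta_\a)w_n=\phi$ in $\Omega_n$. The field is smooth on
$\overline{\Omega_n}$, so Kato's pointwise inequality \cite{HSU} gives
$(\lambda-\Delta)|w_n|\le|\phi|$ in the sense of distributions in $\Omega_n$. By
the weak maximum principle, $|w_n|\le(\lambda-\Delta)^{-1}|\phi|$.

For the inner product of $q_\a+\lambda\|\cdot\|^2$, the function $w_n$ is the
orthogonal projection of $w:=(\lambda-\Delta_\a)^{-1}\phi$ onto
$H_0^1(\Omega_n)$. The union of these spaces is dense in the form domain, so
$w_n\to w$. Hence
$|(\lambda-\Delta_\a)^{-1}\phi|\le(\lambda-\Delta)^{-1}|\phi|$, and by density
this holds for all $\phi\in L^2(\Sph)$. Iterating and using the exponential
formula for semigroups, we get
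\[
|e^{\tau\Delta_\a}\phi|^2\le\bigl(e^{\tau\Delta}|\phi|\bigr)^2
\le C\tau^{-(N-1)/2}\|\phi\|^2,\qquad0<\tau\le1.
\]
Apply this to finite combinations of the $\psi_j$, which are continuous on
$\Omega$, and optimize in the coefficients. The result is
$\sum_je^{-2\tau\lambda_j}|\psi_j(\omega)|^2\le C\tau^{-(N-1)/2}$. The choice
$\tau=1/(1+\lambda)$ proves the lemma.
\end{proof}

\end{document}
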